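\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\CH}{\mathbb{C}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\red}{\mathsf{r}}
\newcommand*{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Rapid decay and Lip-norms]{A short proof of the Lip-norm property for quantum groups of rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L67, 46L87}

\begin{abstract}
We give a short proof of the theorem of Bhowmick, Voigt and Zacharias that discrete quantum groups of rapid decay give rise to compact quantum metric spaces. The argument represents states by vectors and applies a single compact operator. We also show that the finiteness of the twisted seminorm, which the theorem presupposes, fails for the dual of $SU_q(2)$. Our proof covers the original seminorm whenever it is finite, as well as a variant of it which is always finite.
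\end{abstract}

\maketitle

\section{Introduction}

A spectral triple provides a distance between states, obtained by testing them on the elements $a$ with $\|[D,a]\| \leq 1$, see \cite{Connes}. Rieffel's theory of compact quantum metric spaces \cite{Rieffelcqms} singles out those seminorms, the Lip-norms, for which such a distance induces the $w^*$-topology. For a discrete group of rapid decay, Antonescu and Christensen \cite{AC} obtained Lip-norms from iterated commutators with the length operator. Bhowmick, Voigt and Zacharias \cite{BVZ} adapted Vergnioux's property RD \cite{Vergnioux} to non-unimodular discrete quantum groups, and introduced twisted commutator seminorms $L^k_T(a) = \|\delta^k_T(a)\|$. Their main result, theorem 7.4 in \cite{BVZ}, says that for a word length $L^k_T$ is a Lip-norm as soon as $k$ exceeds the exponent $s$ of rapid decay.

The proof in \cite{BVZ} follows \cite{AC}, and so does its recent condensed version for proper lengths, theorem 2.1 in \cite{Peng}. One expands elements of the centred Lipschitz ball in matrix coefficients, estimates the short and the long coefficients separately, and concludes that the ball is totally bounded. The passage to the state space is then delegated to the criterion of Rieffel \cite{Rieffelactions} and Ozawa-Rieffel \cite{OR}.

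In this note we work with the states from the outset. Rapid decay says that each state $\mu$ is represented by a vector $\xi_\mu$ in a fixed ball of $l^2(G)$. This leads to the identity
$$
\mu(a) - \nu(a) = \langle K\xi_\mu - K\xi_\nu, \delta^k_T(a)\Omega \rangle,
$$
where $\Omega$ is the cyclic vector and $K$ is the compact operator $(1 + D)^s D^{-k}$ on $\Omega^\perp$, extended by zero. The distance from $\mu$ to $\nu$ is therefore at most $\|K\xi_\mu - K\xi_\nu\|$, and the Lip-norm property can be read off from its definition. The coefficient estimates, the splitting of the ball and the total boundedness criterion are no longer needed.

One point in the statement of the theorem requires care. A Lip-norm on $\CH[G]$ is finite by definition. Finiteness of $L^k_T$ is part of the assertion of lemma 6.5 in \cite{BVZ}, and is quoted in \cite{Peng}, but the proof of that lemma does not address it. It holds for unimodular $G$. For the dual of $SU_q(2)$ we show that it fails, and that the theorem as printed is false there even if infinite values are admitted. Accordingly, we prove the theorem for $L^k_T$ whenever $L^k_T$ is finite, that is, in every case in which it is true. We also prove it for all $G$ of rapid decay, unimodular or not, for a finite seminorm in which the twist is applied to $a$ before taking commutators. Both results hold for all integers $k > s$ and all proper length functions.

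The ingredients of our argument are familiar. Evaluating the commutator on $\Omega$ is the first step in \cite{AC} and \cite{BVZ} too. Compactness of $K$ is the usual compactness of Sobolev embeddings, see proposition 2.7 in \cite{Garncarek} for groups, and it also underlies the tail estimates in the earlier proofs. The comparison of transport distances with dual Sobolev norms is a classical device, see for instance \cite{Peyre}, and spectral formulas for Monge-Kantorovich metrics appear in \cite{GM}.

The text is arranged as follows. Section \ref{secprelim} contains the definitions, and section \ref{seclip} the complete proof of the theorem. Section \ref{secfinite} deals with the separate question of finiteness.

Concerning notation, scalar products are linear in the second variable, and the operator norm of an unbounded linear map is $\infty$. Statements in \cite{BVZ} are numbered as in the arXiv version.

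\section{Preliminaries} \label{secprelim}

In this section we set up the objects which occur in the theorem. Background on quantum groups can be found in \cite{NT}, \cite{Woronowicz}.

Let $G$ be a discrete quantum group, $\Irr(G)$ the set of classes of its irreducible corepresentations, and $\epsilon$ the trivial class. The matrix coefficients $u^\alpha_{ij}$ form a basis of a dense unital $*$-subalgebra $\CH[G]$ of $C^*_\red(G)$. The latter algebra acts on the GNS-space $l^2(G)$ of the Haar state $\hat\phi$, with cyclic vector $\Omega$. We choose bases in which the positive modular matrices $F^\alpha$ are diagonal. By the Schur relations, the vectors $u^\alpha_{ij}\Omega$ then form an orthogonal basis of $l^2(G)$, with
$$
\|u^\alpha_{ij}\Omega\|^2 = \frac{1}{\dim_q(\alpha) F^\alpha_{ii}}, \qquad \dim_q(\alpha) = \tr(F^\alpha) = \tr((F^\alpha)^{-1}) \geq \dim(\alpha).
$$
Their linear span is denoted by $\E = \CH[G]\Omega$.

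A length function is a map $l: \Irr(G) \to [0,\infty)$ with $l(\epsilon) = 0$ and $l(\overline{\alpha}) = l(\alpha)$, such that $l(\alpha) \leq l(\beta) + l(\gamma)$ if $\alpha \subset \beta \otimes \gamma$. We always assume that $l$ is proper, which means that it vanishes only at $\epsilon$ and that the sets $\{\alpha \mid l(\alpha) \leq n\}$ are finite. Word lengths on finitely generated quantum groups are of this kind. Two commuting diagonal operators on $\E$ are defined by
$$
D\, u^\alpha_{ij}\Omega = l(\alpha)\, u^\alpha_{ij}\Omega, \qquad
C\, u^\alpha_{ij}\Omega = \frac{\dim_q(\alpha)}{\dim(\alpha)} F^\alpha_{ii}\, u^\alpha_{ij}\Omega,
$$
as in sections 5 and 6 of \cite{BVZ} and section 2 of \cite{Peng}. We have $D\Omega = 0$ and $C\Omega = \Omega$, and $C = 1$ if $G$ is unimodular.

The Sobolev norms of \cite{BVZ} are $\|a\|_{2,s} = \|(1 + D)^s C^{1/2} a\Omega\|$, so that rapid decay takes the following form.

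\begin{definition}
The quantum group $G$ has property RD with respect to $l$, with constants $c, s > 0$, if
\begin{equation} \label{eqrd}
\|a\| \leq c\, \|(1 + D)^s C^{1/2} a\Omega\| \qquad \text{for all } a \in \CH[G].
\end{equation}
\end{definition}

Given a positive integer $k$, put $T = C^{1/(2k)}$. For a linear map $X: \E \to \E$ and $a \in \CH[G]$ let
$$
\delta_T(X) = [D, TXT], \qquad L^k_T(a) = \|\delta^k_T(a)\| \in [0,\infty].
$$
Finally, let $S$ be the state space of $C^*_\red(G)$. To a seminorm $L: \CH[G] \to [0,\infty]$ we associate the distance
$$
d_L(\mu,\nu) = \sup \{ |\mu(a) - \nu(a)| \mid a \in \CH[G],\ L(a) \leq 1 \}, \qquad \mu, \nu \in S.
$$

\begin{definition} \label{deflip}
We call $L$ a Lip-norm on $\CH[G]$, and the pair $(\CH[G], L)$ a compact quantum metric space, if
\begin{itemize}
\item[a)] $L$ is finite on $\CH[G]$,
\item[b)] $L(a^*) = L(a)$ for all $a$, and $L$ vanishes precisely on $\CH 1$,
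\item[c)] $d_L$ is a metric which induces the $w^*$-topology on $S$.
\end{itemize}
\end{definition}

\section{From rapid decay to Lip-norms} \label{seclip}

In this section we prove the main theorem. Apart from its symmetry, all we need to know about the iterated commutator is its value on $\Omega$.

\begin{lemma} \label{vacuum}
We have $\delta^k_T(a)\Omega = D^k C^{1/2} a\Omega$ for all $a \in \CH[G]$, and $L^k_T$ satisfies condition b) of definition \ref{deflip}.
\end{lemma}

\begin{proof}
From $D\Omega = 0$ and $T\Omega = \Omega$ we get $\delta_T(X)\Omega = DT X\Omega$, and the formula follows by iteration. It shows that $L^k_T(a) = 0$ forces $a \in \CH 1$, while $\delta_T(1) = [D,T^2] = 0$. Since $D$ and $T$ are symmetric, $\delta^k_T(a^*)$ is the formal adjoint of $(-1)^k\delta^k_T(a)$ on $\E$, so the two have the same norm.
\end{proof}

\begin{prop} \label{key}
Assume \eqref{eqrd} and let $k > s$. Let $L: \CH[G] \to [0,\infty]$ be a seminorm which is finite on a norm dense subspace and satisfies $L(a) \geq \|D^k C^{1/2} a\Omega\|$ for all $a$. Then $d_L$ is a metric which induces the $w^*$-topology on $S$.
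\end{prop}

\begin{proof}
The operator $(1 + D)^s C^{1/2}$ is a bijection of $\E$. By \eqref{eqrd} and the Riesz representation theorem, each $\mu \in S$ therefore determines a vector $\xi_\mu \in l^2(G)$ with
$$
\mu(a) = \langle \xi_\mu, (1 + D)^s C^{1/2} a\Omega \rangle \quad \text{for all } a \in \CH[G], \qquad \|\xi_\mu\| \leq c.
$$
As $\E$ is dense, these two relations show that $\mu \mapsto \xi_\mu$ is continuous from the $w^*$-topology to the weak topology.

Let $K$ be equal to $(1 + D)^s D^{-k}$ on $\Omega^\perp$ and to $0$ on $\Omega$. This self-adjoint diagonal operator is compact, because $l$ is proper and $k > s$. A compact operator takes bounded weakly convergent nets to norm convergent ones, so $\mu \mapsto K\xi_\mu$ is continuous from the $w^*$-topology to the norm topology.

Applying the formula for $\mu$ to $a - \hat\phi(a)1$ gives
$$
\mu(a) - \hat\phi(a) = \langle K\xi_\mu, D^k C^{1/2} a\Omega \rangle.
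$$
We subtract the same identity for $\nu$ and obtain, by the Cauchy-Schwarz inequality,
$$
d_L(\mu,\nu) \leq \|K\xi_\mu - K\xi_\nu\|.
$$
Thus $d_L$ is finite, and it separates states since $L$ is finite on a dense subspace. By the last inequality, the identity map $(S, w^*) \to (S, d_L)$ is continuous. Being a bijection from a compact space to a Hausdorff space, it is a homeomorphism.
\end{proof}

This gives theorem 7.4 of \cite{BVZ}, with its finiteness assumption made explicit.

\begin{theorem} \label{main}
Let $G$ be a discrete quantum group which has property RD with constants $c,s$ with respect to a proper length function, and let $k > s$ be an integer. Then $(\CH[G], L^k_T)$ is a compact quantum metric space whenever $L^k_T$ is finite on $\CH[G]$.
\end{theorem}

\begin{proof}
Lemma \ref{vacuum} gives condition b) and the bound $L^k_T(a) \geq \|D^k C^{1/2} a\Omega\|$. Proposition \ref{key} then gives condition c).
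\end{proof}

If infinite values are admitted, the same proof shows that $L^k_T$ satisfies b) and c) as soon as it is finite on a dense subspace. This condition is also necessary. Otherwise some nonzero bounded hermitian functional annihilates the unital $*$-invariant subspace on which $L^k_T$ is finite, and its Jordan decomposition produces two different states at distance zero.

\section{Finiteness of the seminorms} \label{secfinite}

In this section we check that $L^k_T$ is finite for unimodular $G$, and we give a version of theorem \ref{main} which needs no finiteness assumption. We then show that the assumption cannot be omitted for $L^k_T$ itself.

Write $\delta(X) = [D,X]$. The next lemma is the band matrix argument of lemma 1.1 in \cite{OR}, which is also used in section 5 of \cite{BVZ}.

\begin{lemma} \label{bounded}
The operator $\delta^k(a)$ is bounded for all $a \in \CH[G]$ and all $k$.
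\end{lemma}

\begin{proof}
Let $p_n$ be the spectral projection of $D$ for $(n - 1, n]$. Say that $X: \E \to \E$ has width $m$ if $p_r X p_n = 0$ for $|r - n| > m$. Every $a \in \CH[G]$ has finite width, because $\beta \subset \gamma \otimes \alpha$ implies $\alpha \subset \overline{\gamma} \otimes \beta$ and hence $|l(\beta) - l(\alpha)| \leq l(\gamma)$. If $X$ is bounded of width $m$, then $\delta(X)$ has width $m$, and its blocks $p_r [D - n, X] p_n$ have norm at most $(m + 2)\|X\|$. So $\delta(X)$ is a sum of $2m + 1$ bounded diagonals, and we conclude by induction.
\end{proof}

For $a \in \CH[G]$ define $\rho(a) \in \CH[G]$ by $\rho(a)\Omega = C^{1/2} a\Omega$, and set
$$
\tilde{L}^k(a) = \max\bigl( \|\delta^k(\rho(a))\|, \|\delta^k(\rho(a^*))\| \bigr).
$$

\begin{theorem} \label{general}
Let $G$ be any discrete quantum group which has property RD with constants $c,s$ with respect to a proper length function, and let $k > s$ be an integer. Then $(\CH[G], \tilde{L}^k)$ is a compact quantum metric space. If $G$ is unimodular, then $\tilde{L}^k = L^k_T$.
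\end{theorem}

\begin{proof}
The seminorm $\tilde{L}^k$ is $*$-invariant, vanishes at $1$, and is finite by lemma \ref{bounded}. Since $D\Omega = 0$ we have $\delta^k(\rho(a))\Omega = D^k C^{1/2} a\Omega$. Hence $\tilde{L}^k$ vanishes only on scalars, and proposition \ref{key} applies. In the unimodular case $\rho$ and $T$ are identity maps, and both seminorms equal $\|\delta^k(a)\|$.
\end{proof}

Now let $G$ be the dual of $SU_q(2)$, where $0 < q < 1$. We use the following standard facts, see \cite{NT}, \cite{Banica}.
\begin{itemize}
\item[a)] $\Irr(G) = \mathbb{N}_0$ with $\dim(n) = n + 1$, and $m \otimes n$ is the direct sum of $|m - n|, |m - n| + 2, \dots, m + n$. In particular, $l(n) = n$ is a word length.
\item[b)] The eigenvalues of $F^n$ are $q^{-n}, q^{-n + 2}, \dots, q^n$.
\item[c)] $G$ is amenable, so that the counit $\hat\epsilon(u^n_{ij}) = \delta_{ij}$ extends to a character of $C^*_\red(G)$.
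\end{itemize}
Property RD holds with $s = 3$. Indeed, for $a = \sum a^n_{ij} u^n_{ij}$ the Schur relations give $\|a\|_{2,3}^2 = \sum (n + 1)^5 |a^n_{ij}|^2$, and since $\|u^n_{ij}\| \leq 1$ we get
$$
\|a\| \leq \sum_{n,i,j} |a^n_{ij}| \leq \Bigl( \sum_n (n + 1)^{-3} \Bigr)^{1/2} \|a\|_{2,3}.
$$
So $G$ satisfies all the stated hypotheses of theorem 7.4 in \cite{BVZ}.

\begin{prop} \label{example}
For the dual of $SU_q(2)$ and every $k \geq 1$ we have $L^k_T(u^1_{11}) = \infty$. Moreover, there are two different states whose distance with respect to $L^k_T$ is zero.
\end{prop}

\begin{proof}
By the fusion rules, conjugation with the unitary $(-1)^D$ is an automorphism $\theta$ of $C^*_\red(G)$ such that $\theta(u^n_{ij}) = (-1)^n u^n_{ij}$. It preserves $L^k_T$, since $(-1)^D$ commutes with $D$ and $T$. The states $\hat\epsilon$ and $\hat\epsilon \circ \theta$ take the values $1$ and $-1$ at $u^1_{11}$. Both assertions will therefore follow if we show that these states agree on every $a \in \CH[G]$ with $L^k_T(a) < \infty$.

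For such $a$ put $b = a - \theta(a)$. Then $L^k_T(b) < \infty$, and $b$ is a combination of matrix coefficients of odd length at most $m$, for some $m$. Let $v_n = u^n_{ii}$, where $i$ is chosen such that $F^n_{ii} = q^{-n}$. The vector $v_n\Omega$ has norm at most $1$, and it is an eigenvector of $D$ and $C$ with eigenvalues $n$ and $\gamma_n \geq q^{-n}$, respectively. As in lemma \ref{vacuum} we find
$$
\delta^k_T(b)\, v_n\Omega = \gamma_n^{1/2} (D - n)^k C^{1/2}\, b v_n\Omega.
$$
The lengths occurring in $b v_n$ are at most $m + n$, and they differ from $n$ by odd integers. Hence $|D - n| \geq 1$ on the corresponding subspace, and so
$$
\|C^{1/2}\, b v_n\Omega\| \leq q^{n/2} L^k_T(b).
$$
Using $\hat\epsilon(v_n) = 1$ and property RD we arrive at
$$
|\hat\epsilon(b)| = |\hat\epsilon(b v_n)| \leq \|b v_n\| \leq c\,(1 + m + n)^3 q^{n/2} L^k_T(b).
$$
Letting $n \to \infty$ gives $\hat\epsilon(b) = 0$, that is, $\hat\epsilon(a) = \hat\epsilon(\theta(a))$.
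\end{proof}

\end{document}
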